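\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\newcommand{\kn}{\mathcal N}
\newcommand{\kl}{\mathcal L}
\newcommand{\kx}{\mathcal X}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gG}{\overline{\mathfrak M}^{(G)}}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gs}{\mathfrak s}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
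\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Smoothability of Gorenstein stable Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide, for every Gorenstein stable Godeaux surface, whether it is smoothable. For torsion of order $2$, $4$ or $5$ the moduli space is irreducible and all surfaces are smoothable. For torsion of order $1$ or $3$ there is exactly one component without classical surfaces. It is parametrised by an affine space of dimension $8$, in which the smoothable surfaces form an explicit hyperplane. This extends a theorem of Franciosi and Rollenske to all torsion groups and corrects it for torsion $\IZ/3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A (numerical) Godeaux surface is a surface of general type with $K_X^2=1$ and $p_g(X)=q(X)=0$. Its torsion group $T(X)\subset\Pic(X)$ is cyclic of order $d\le5$, so the Gieseker moduli space splits into five pieces $\gM_1,\dots,\gM_5$. Reid conjectured that each of them is irreducible. He proved this for $d\geq 3$ in \cite{Rei78}, and Dias and Rito did so for $d=2$ in \cite{DR}.

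Let $\gG$ be the larger moduli space of Gorenstein stable Godeaux surfaces, and let $\gG_d$ be the locus where $|T(X)|=d$. The main theorem of Franciosi and Rollenske \cite{FR} asserts that for $d=3,4,5$ the space $\gG_d$ is irreducible, so that all its members are smoothable. Here we treat all values of $d$. The answer for $d=3$ differs from theirs.

\begin{thmA}
The subsets $\gG_1,\dots,\gG_5$ are open and closed and cover $\gG$.
\begin{enumerate}
\item For $d=2,4,5$ the space $\gG_d$ is irreducible and all its members are smoothable.
\item For $d=1,3$ the space $\gG_d$ is the union of the closure of $\gM_d$ and exactly one further irreducible component $\gD_d$, which is unirational of dimension $8$.
\end{enumerate}
In particular, $\gG_3$ has exactly two irreducible components.
\end{thmA}

The additional components can be written down. Let $\IA\cong\IC^8$ be the space of pairs $a=(a_2,a_4)$ of forms of degree $2$ and $4$ in $x_1,x_2$, and consider
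\begin{equation}\label{eq: sextic}
Y_a=\{z^2-gz=y^3+w(a_2y+a_4)\}\subset\IP(1,1,2,3),
\end{equation}
with $g$ and $w$ as in Table \ref{tab}. The curve $\{w=0\}\subset Y_a$ has two rational components. Glueing them to each other as in Section \ref{sect: families} gives a Gorenstein stable Godeaux surface $X_a$, and $\gD_d$ is the set of these surfaces.

\begin{table}[ht]
\caption{The two families}\label{tab}
\begin{tabular}{cccc}
\toprule
$d$&$g$&$w$&$\kappa(a)=(\kappa_1,\kappa_2,\kappa_3)$\\
\midrule
$1$&$(x_1+x_2)y$&$x_1x_2$&$(a_4(1,0),\,a_4(0,1),\,1)$\\
$3$&$x_1x_2(x_1-x_2)$&$y$&$-(a_4(0,1),\,a_4(1,1),\,a_4(1,0))$\\
\bottomrule
\end{tabular}
\end{table}

\begin{thmB}
Let $d\in\{1,3\}$ and $a\in\IA$.
\begin{enumerate}
\item The Kuranishi space of $X_a$ is isomorphic to the germ at $(a,0)$ of
\[W=\{(b,\sigma)\in\IA\times\IC^3\mid \sigma_1+\sigma_2+\sigma_3=0,\ \sigma\wedge\kappa(b)=0\},\]
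where the subspace $\sigma=0$ corresponds to the family $(X_b)_{b\in\IA}$.
\item The surface $X_a$ is smoothable if and only if $\kappa_1(a)+\kappa_2(a)+\kappa_3(a)=0$.
\item Exactly one irreducible component of the Gieseker moduli space has a closure that meets $\gD_d$. It has dimension $8$ and its members have fundamental group $\IZ/d$.
\end{enumerate}
\end{thmB}

Together the two theorems decide the smoothability of every Gorenstein stable Godeaux surface. They also show that $\gG$ has $6+n$ irreducible components, where $n$ is the number of components of the classical space $\gM_1$. Reid's conjecture predicts $n=1$; we do not address this.

Gorenstein stable Godeaux surfaces with non-canonical singularities were studied by Franciosi, Pardini and Rollenske in \cite{FPR15,FPR18}. The general member of $\gD_3$, a del Pezzo surface of degree one with two $(-1)$-curves glued together, is missing from the list in \cite{FPR18}. Of the cases whose smoothability was left open there, the semi-smooth ones were shown to be smoothable by Fantechi, Franciosi and Pardini \cite{FFP}. The component $\gD_1$ was discovered by Rollenske \cite{Rol16}. Soukhanov \cite{Sou19,Sou20} considered the same glueing after one further blow-up. He found a $7$-dimensional d-semistable locus by an indirect argument and obtained simply connected smoothings, so the existence of some smoothable surfaces in $\gD_1$ is essentially due to him. In Section \ref{sect: remarks} we explain where our results disagree with \cite{FR,FPR18,Rol16}, and why.

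We use deformation theory in place of canonical rings. A Godeaux surface with local complete intersection singularities has at least $8$ moduli; in the classical case this bound is exploited in \cite{DR}. Outside $\gD_1\cup\gD_3$ the non-classical surfaces have only such singularities and depend on fewer parameters, so they are smoothable. The main work concerns the surfaces $X_a$, which have a degenerate cusp of embedding dimension up to $6$. One local computation at this point controls the deformations of all of them. At the normal crossing members the Kuranishi space then behaves as in Friedman's work on K3 surfaces \cite{Fri83}.

\section{Notations and conventions}

We work over $\IC$, and local computations are done in the analytic category.
\begin{itemize}
\item A stable surface is \emph{classical} if it has canonical singularities. As in \cite{FPR18}, it is \emph{smoothable} if it lies in the closure of the Gieseker moduli space.
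\item We write lci for local complete intersection.
\item A set of surfaces \emph{depends on at most $n$ parameters} if it is covered by countably many constructible subsets of $\gG$ of dimension at most $n$.
\item A \emph{sextic} is a hypersurface $Y$ of degree $6$ in $\IP(1,1,2,3)$, with coordinates $x_1,x_2,y,z$, whose equation contains $z^2$ and $y^3$ with invertible coefficients. Then $\ko_Y(1)=\omega_Y^{-1}$ is an ample line bundle of self-intersection $1$, and $H^1(\ko_Y(m))=0$ for all $m$. Del Pezzo surfaces of degree $1$ with canonical singularities are sextics \cite{HW81}.
\end{itemize}
On classical surfaces we use the following.

\begin{thm}[\cite{Miy76,Rei78,DR}]\label{thm: classical}
The torsion group of a classical Godeaux surface is cyclic of order $d\le5$. For $d\ge2$ the space $\gM_d$ is irreducible of dimension $8$.
\end{thm}

\subsection{Stable surfaces}
A Gorenstein stable surface is a projective surface $X$ with semi-log-canonical singularities and $K_X$ ample and Cartier. If $K_X^2=1$, it is irreducible. Let $\pi\colon\bar X\to X$ be the normalisation, and let $D\subset X$ and $\bar D\subset \bar X$ be the conductor curves. Let $\tau$ be the involution of the normalisation $\bar D^\nu$ with quotient $D^\nu$. The triple $(\bar X,\bar D,\tau)$ determines $X$ by \cite[Thm.~5.13]{Kol13}.

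The curve $\bar D$ is nodal, and $\tau$ acts freely on the preimages of the nodes \cite[Thm.~3.2]{FPR15}. We say that the nodes with a given image in $X$ form a \emph{cycle}. At the image of a cycle of length $n$ the curve $D$ has $n$ smooth branches.

\begin{prop}[{\cite[Thm.~1.1, Prop.~3.3, Lem.~3.5, Thm.~3.6]{FPR15}}]\label{prop: FPR}
If $X\in\gG$ is not normal, then $\bar D$ is a stable curve and one of the following holds.
\begin{itemize}
\item[$(P)$] $\bar X=\IP^2$ and $\bar D$ is a quartic.
\item[$(dP)$] $\bar X$ is a del Pezzo surface of degree $1$ with canonical singularities, and $\bar D\in|-2K_{\bar X}|$ has genus $2$.
\item[$(E_+)$] $\bar X=S^2E$ is ruled over an elliptic curve $E$, and $\bar D$ has genus $2$ and degree $3$ on the fibres.
\end{itemize}
If $\bar D$ has $\delta$ nodes forming $c$ cycles, and $\tau$ has $r$ fixed points, then in the first two cases
\begin{equation}\label{eq: count}
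\delta=p_a(\bar D)-1+2c+r/2 .
\end{equation}
\end{prop}

Formula \eqref{eq: count} combines the two cited identities $\chi(X)=\chi(\bar X)+\chi(D)-\chi(\bar D)$ and $\chi(D)=\frac12(\chi(\bar D)-\delta)+\frac r4+c$.

\subsection{Deformations}
Gorenstein stable surfaces with fixed invariants form a Deligne--Mumford stack of finite type, see \cite{Kol23}. Near $X$ the space $\gG$ is the quotient of the Kuranishi space $\Def(X)$ by a finite group. The tangent space of $\Def(X)$ is $T^1_X=\Ext^1(\Omega_X,\ko_X)$, and $\kt^1_X$ denotes the corresponding sheaf.

\begin{lem}\label{lem: eight}
Let $X\in\gG$ be lci and put $T^2_X=\Ext^2(\Omega_X,\ko_X)$. Then $\Def(X)$ is defined in $T^1_X$ by $\dim T^2_X$ equations, and $\dim T^1_X-\dim T^2_X=8$.
\end{lem}
\begin{proof}
The space $T^2_X$ is an obstruction space \cite[\S2.4]{Ser06}. The other Ext groups vanish, because $X$ has no vector fields and $\kt^1_X$ is supported in dimension at most one. Let $T$ be the virtual tangent bundle, with Chern classes $c_1=-K_X$ and $c_2$. Riemann--Roch for lci schemes \cite[Cor.~18.3.1]{Ful98} gives $\chi(T)=\frac16(7c_1^2-5c_2)$ and $\chi(\ko_X)=\frac1{12}(c_1^2+c_2)$. Hence $-\chi(T)=10\chi(\ko_X)-2K_X^2=8$.
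\end{proof}

\section{Two families of glued sextics}\label{sect: families}

\subsection{The curves}
Let $\Gamma$ be the seminormal curve obtained from $\IP^1$, with coordinate $t$, by identifying $p_1=\infty$, $p_2=0$ and $p_3=1$ to one point $P$. On its branches $\Gamma_1,\Gamma_2,\Gamma_3$ at $P$ we use the coordinates
\begin{equation}\label{eq: coordinates}
u_1=-1/t,\qquad u_2=t,\qquad u_3=t-1 .
\end{equation}
The automorphism $\theta(t)=1/(1-t)$ permutes the $p_i$ cyclically and respects these coordinates to first order.

The curve $B=B_d=\{w=0\}\subset Y_a$ does not depend on $a$. It is a nodal curve of genus $2$ with $\omega_B\cong\ko_B(1)$. It has two rational components $B'$ and $B''$, with parameters $t'$ and $t''$ as follows.
\begin{itemize}
\item If $d=1$, then $B'=\{x_2=0\}$, $B''=\{x_1=0\}$, $t'=z/(x_1y)$ and $t''=z/(x_2y)$. On $B'$ we have $y=t'(t'-1)x_1^2$ and $z=t'^2(t'-1)x_1^3$, and similarly on $B''$. The parameter values $0$ and $1$ give the node $Q_1$ of $B'$, respectively the node $Q_2$ of $B''$. The components meet in $Q_3=(0:0:1:1)$, where $t'=t''=\infty$.
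\item If $d=3$, then $B'=\{y=0,z=g\}$, $B''=\{y=z=0\}$, and both parameters are $x_1/x_2$. The components meet in the points $Q_1,Q_2,Q_3$ with parameters $0,1,\infty$.
\end{itemize}
Define $B\to\Gamma$ by $t=t'$ on $B'$ and $t=\theta(t'')$ on $B''$, and let $\tau_d$ be the corresponding involution of $B^\nu$.

From now on $\{i,j,k\}=\{1,2,3\}$. For both values of $d$ the two branches of $B$ at $Q_i$ map to $\Gamma_j$ and $\Gamma_k$.

\begin{lem}\label{lem: two curves}
Let $B$ be a connected curve with three nodes whose normalisation is $\IP^1\sqcup\IP^1$. Let $\tau$ be an involution exchanging the two copies and preserving the preimages of the nodes, such that the nodes form one cycle. Then $(B,\tau)\cong(B_d,\tau_d)$ for $d=1$ or $d=3$.
\end{lem}
\begin{proof}
Each copy of $\IP^1$ contains three preimages of nodes, so $B\cong B_1$ or $B\cong B_3$, and $\tau$ is determined by its action on these points. On $B_1$ the condition says that $\tau$ does not exchange the two preimages of $Q_3$. The four involutions with this property are permuted transitively by the automorphisms $t'\mapsto1-t'$ and $t''\mapsto1-t''$. On $B_3$ the condition says that $\tau\colon B'\to B''$ permutes the nodes cyclically. The two $3$-cycles are conjugate under the action of the symmetric group on $B_3$.
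\end{proof}

\subsection{The surfaces}
We define $X_a$ as the pushout $Y_a\sqcup_B\Gamma$, see \cite{Fer03}. Its structure sheaf is an extension of $\ko_\Gamma$ by the direct image of $\ko_{Y_a}(-B)$. Therefore the same construction over $\IA$ gives a flat family with fibres $X_a$.

We describe $X_a$ near $P$. Let $S_i$ be the germ of $Y_a$ at $Q_i$. Fix an isomorphism $\ko_B(1)\cong\omega_B$. Choose a local generator $e_i$ of $\ko(1)$ at $Q_i$ whose restriction to $B$ has residues $\pm1$, and put $w_i=w/e_i^2$. Lift $u_j$ and $u_k$, each extended by zero to the other branch of $B$, to functions on $S_i$. Then
\[S_i=\{u_ju_k=w_if_i\}\subset\IC^3\]
for some function $f_i(u_j,u_k,w_i)$. The value $f_i(Q_i)$ does not depend on $e_i$ or on the lifts, and it depends on the coordinates only to first order. It vanishes exactly if $Y_a$ is singular at $Q_i$.

A function on $X_a$ near $P$ is a triple of functions on the $S_i$ that agree on the curves $\Gamma_k=S_i\cap S_j$. Extend $u_i$ by zero to $S_i$, and $w_i$ by zero to $S_j$ and $S_k$. Then $X_a$ is defined in $\IC^6$ by the nine equations
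\begin{equation}\label{eq: cusp}
w_jw_k=0,\qquad u_iw_i=0,\qquad u_ju_k=w_if_i .
\end{equation}
Indeed, in the ring they define, the quotient by $(w_1,w_2,w_3)$ is $\ko_{\Gamma,P}$, and the ideal $(w_i)$ is a cyclic $\ko_{S_i}$-module. So this ring maps isomorphically onto $\ko_{X_a,P}$. The description is equally valid over an Artinian base.

\begin{lem}\label{lem: kappa}
For a suitable isomorphism $\ko_B(1)\cong\omega_B$ we have $f_i(Q_i)=\kappa_i(a)$.
\end{lem}
\begin{proof}
Let $d=3$. We normalise so that on $B'$ the section $x_2$ corresponds to $dt'/(t'(t'-1))$; then $x_1$ corresponds to $dt'/(t'-1)$. So we can take $e_1=e_2=x_2$ and $e_3=x_1$. In the chart $e_i=1$ the function $g$ agrees to first order, up to sign, with the local coordinate on either branch. The functions $z$ and $g-z$ each equal $g$ on one branch and vanish on the other. The claim follows from
\[z(g-z)=-y(a_4+a_2y+y^2).\]

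Let $d=1$. We normalise so that $x_1$ corresponds to $dt'/(t'(t'-1))$ on $B'$. Then $z/y=t'x_1$ has residue $-1$ at $t'=\infty$, hence residue $1$ at $t''=\infty$. It follows that $x_2$ corresponds to $-dt''/(t''(t''-1))$ on $B''$. So we can take $e_1=x_1$, $e_2=x_2$ and $e_3=z/y$.

At $Q_3$ the functions $-x_1y/z$ and $-x_2y/z$ lift $-1/t'$ and $-1/t''$. Their product is $w_3$, so $f_3(Q_3)=1$. At $Q_1$ we put $x_1=1$, so that $w_1=x_2$. To first order, $z-y$ equals $t'$ on the branch $t'=0$ and vanishes on the branch $t'=1$, while $z$ vanishes on the former and equals $t'-1$ on the latter. The equation reads
\[z(z-y)-y^3=x_2(a_4+a_2y+yz),\]
so $f_1(Q_1)=a_4(1,0)$. The point $Q_2$ is symmetric.
\end{proof}

\begin{prop}\label{prop: Xa}
For every $a\in\IA$ the surface $X_a$ is a Gorenstein stable Godeaux surface with $\pi_1(X_a)\cong\IZ/d$. In particular $|T(X_a)|=d$.
\end{prop}
\begin{proof}
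We first check that $(Y_a,B)$ is semi-log-canonical. The surface is smooth at the smooth points of $B$. At $Q_i$ it is a one-parameter deformation of a node, so it has the form $uv=w^n$ or $uv=0$, with $B=\{w=0\}$. These pairs are semi-log-canonical.

For the remaining points write $Y_a$ as $z^2=y^3+\alpha y+\beta$. If the discriminant is not identically zero, then $Y_a$ has rational double points or is a cone over an elliptic curve. Otherwise $Y_a$ is isomorphic to $z^2=y^2(y+q)$ for a quadratic form $q(x_1,x_2)$. Here $q\neq0$, since a cuspidal curve would meet the ample divisor $B$. Such a surface has normal crossings in codimension one, and its normalisation is $\IP^2$ with a reduced conic as conductor. So it is semi-log-canonical.

Along $\Gamma\setminus\{P\}$ the surface $X_a$ has normal crossings. It satisfies $S_2$ at $P$ because $\ko_{Y_a}/\ko_{X_a}=\ko_B/\ko_\Gamma$ is torsion-free on $\Gamma$. For $(i,j,k)$ in cyclic order choose a generator of $\omega_{S_i}(B)$ with residue $du_j/u_j$ on $\Gamma_j$ and $-du_k/u_k$ on $\Gamma_k$. The two residues on each branch of $\Gamma$ are opposite, so these sections descend to a generator of $\omega_{X_a}$ at $P$ by \cite[Prop.~5.8]{Kol13}. As $\omega_{X_a}$ pulls back to $\ko_{Y_a}(1)$, the surface $X_a$ is Gorenstein and stable with $K^2=1$.

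We have $\chi(X_a)=\chi(Y_a)-\chi(B)+\chi(\Gamma)=1$. A section of $\omega_{X_a}$ is determined by its residue along $B'$, a logarithmic form on $\IP^1$. The residues of this form at the three $p_i$ agree up to sign and add up to zero, so they vanish. Thus $p_g=q=0$.

The link of a three-dimensional hypersurface singularity is simply connected \cite[Thm.~5.2]{Mil68}. Hence so is $Y_a$, being the quotient of such a link by a circle action. By van Kampen's theorem, $\pi_1(X_a)$ is the quotient of $\pi_1(\Gamma)$ by the loops coming from $B$. The real intervals $[0,1]$, $[1,\infty]$ and $[-\infty,0]$ give generators $\gamma_1,\gamma_2,\gamma_3$ of $\pi_1(\Gamma)$ with the single relation $\gamma_1\gamma_2\gamma_3=1$. The curve $B_1$ imposes $\gamma_1=\gamma_2=1$, and $B_3$ imposes $\gamma_1=\gamma_2=\gamma_3$.
\end{proof}

Equation \eqref{eq: sextic} is a normal form, also to first order.

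\begin{lem}\label{lem: normal form}
Let $A=\IC$ or $A=\IC[\epsilon]$, where $\epsilon^2=0$. Let $Y$ be a sextic over $A$, together with an identification of a relative divisor in $|\ko_Y(2)|$ with $B_d\times\Spec A$. Then $Y\cong Y_a$ for some $a\in\IA(A)$, compatibly with this identification. The point $a$ is unique if $d=1$. If $d=3$, it is unique up to the substitutions $y\mapsto\zeta y$ with $\zeta^3=1$.
\end{lem}
\begin{proof}
By adjunction, the homogeneous coordinate ring of the divisor is its canonical ring, so it is identified with $A[x_1,x_2,y,z]/(w,z^2-gz-y^3)$. If $d=1$, the four variables are minimal generators, and we lift them to coordinates on $\IP(1,1,2,3)$. If $d=3$, we lift $x_1,x_2,z$ and take for $y$ the equation of the divisor. In both cases $Y$ has an equation
\[z^2-gz=y^3+w(cy^2+lz+a_2y+a_4),\]
with $c\in A$ and $l$ linear in $x_1,x_2$. We remove $c$ by $y\mapsto y-cw/3$ if $d=1$, and by rescaling $y$ if $d=3$. Then we remove $l$ by $z\mapsto z+lw/2$.

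After a weighted rescaling, which does not change the equation, two such coordinate systems agree modulo $w$. So they differ by $y\mapsto y+c'w$ and $z\mapsto z+l'w$. If $d=1$, the coefficient of $y^2$ gives $c'=0$. If $d=3$, the coefficient of $y^3$ gives $(1+c')^3=1$. The coefficient of $z$ then gives $l'=0$.
\end{proof}

\section{Deformations of glued sextics}

In this section we prove Theorem B. We fix $d\in\{1,3\}$ and put
\[\ell=\kappa_1+\kappa_2+\kappa_3,\qquad H=\{\ell=0\}\subset\IA,\qquad V=\{\sigma\in\IC^3\mid\sigma_1+\sigma_2+\sigma_3=0\}.\]

\subsection{First order deformations}
Let $A$ be a local Artinian $\IC$-algebra, $a\in\IA(A)$, and $N$ a finite $A$-module. Let $\tilde X$ be a flat extension of $X_a$ over the ring $A\oplus N$, where $N^2=0$. The basic case is $A\oplus N=\IC[\epsilon]$.

Near a point of $\Gamma\setminus\{P\}$ choose generators $e',e''$ of $\ko(1)$ on the two sheets. Put $w'=w/e'^2$ and $w''=w/e''^2$, each extended by zero to the other sheet. Then $X_a$ is given by $w'w''=0$, and $\tilde X$ is given by $w'w''=c$ with $c\in\ko_{X_a}\otimes_AN$. The expression
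\[\xi=c|_\Gamma\cdot e'^2e''^2\]
is independent of all choices. This is the usual identification of $\kt^1$ with the product of the two normal bundles. Through $\ko_B(1)\cong\omega_B$ we regard $\xi$ as a $4$-differential on $\IP^1\setminus\{p_1,p_2,p_3\}$ with coefficients in $N$.

\begin{lem}\label{lem: sigma}
At $p_i$ we have $\xi=(\sigma_i+O(u_i))\,du_i^4/u_i^3$ with $\sigma_i\in N$. The triple $\sigma=\sigma(\tilde X)$ determines $\xi$ and satisfies
\[\sigma_1+\sigma_2+\sigma_3=0,\qquad \sigma\wedge\kappa(a)=0 .\]
\end{lem}
\begin{proof}
Lift the functions in \eqref{eq: cusp} to $\tilde X$. Then
\[\tilde u_i\tilde w_i=b_i,\qquad \tilde w_j\tilde w_k=c_i\]
with $b_i,c_i\in\ko_{X_a,P}\otimes_AN$. Evaluating $\tilde w_1\tilde w_2\tilde w_3$ and $\tilde u_j\tilde w_j\tilde w_k$ in two ways gives
\begin{equation}\label{eq: syz}
w_ic_i=w_jc_j,\qquad u_jc_i=w_kb_j .
\end{equation}
By flatness, $w_i$ is not a zero-divisor on $\ko_{S_i}\otimes_AN$. So the first equation shows that $c_i$ vanishes on $S_i$, and in particular at $P$. Write $c_i|_{\Gamma_i}=u_is_i$. Both $e_j^2$ and $e_k^2$ restrict to $(1+O(u_i))(du_i/u_i)^2$ on $\Gamma_i$. Hence $\xi$ has the stated form, with $\sigma_i=s_i(P)$.

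Multiply the second equation by $u_i$, restrict to $S_k$, where $u_iu_j=w_kf_k$, and cancel $w_k$. This gives $f_kc_i=u_ib_j$ on $S_k$, hence $f_ks_i=b_j$ on $\Gamma_i$. At $P$ we obtain $\kappa_k\sigma_i=b_j(P)$ by Lemma \ref{lem: kappa}. The right-hand side is symmetric in $i$ and $k$, so $\sigma\wedge\kappa=0$.

Finally, a $4$-differential with at most triple poles at the $p_i$ has the form
\[\xi=\frac{(\alpha+\beta t)\,dt^4}{t^3(1-t)^3}.\]
In the coordinates \eqref{eq: coordinates} its leading coefficients are $(\beta,\alpha,-\alpha-\beta)$.
\end{proof}

\begin{prop}\label{prop: T1}
For every $a\in\IA$ the Kodaira--Spencer map fits into an exact sequence
\[0\to T_a\IA\to T^1_{X_a}\xrightarrow{\ \sigma\ }V.\]
\end{prop}
\begin{proof}
Clearly $\sigma$ vanishes on $T_a\IA$. Let $\tilde X$ be a deformation over $\IC[\epsilon]$ with $\sigma=0$, so that $\xi=0$. Then $\tilde X$ is locally trivial along $\Gamma\setminus\{P\}$. We show that near $P$ it is again given by equations of the form \eqref{eq: cusp}. We keep the notation of the last proof and drop the factor $\epsilon$ from $b_i$ and $c_i$.

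The function $c_i$ vanishes on $S_i$ and on $\Gamma_i$, so on $S_j$ we can write $c_i=w_jc_{ij}$. By \eqref{eq: syz} we have $b_k=u_kc_{ij}$ on $S_j$ and $b_k=u_kc_{ji}$ on $S_i$. Thus $c_{ij}$ and $c_{ji}$ agree on $\Gamma_k$, and some $h_k\in\ko_{X_a,P}$ restricts to both of them. Replacing each $\tilde w_k$ by $\tilde w_k-\epsilon h_k$ makes all $c_i$ zero.

Now \eqref{eq: syz} shows that $b_j$ vanishes on $S_i$ and $S_k$, so it is a multiple of $w_j$. After changing $\tilde u_j$ we have $b_j=0$. Lastly write $\tilde u_j\tilde u_k-\tilde w_i\tilde f_i=\epsilon r_i$. Multiplying by $\tilde w_j$ and by $\tilde w_k$ gives $w_jr_i=w_kr_i=0$. So $r_i$ is a multiple of $w_i$ and can be absorbed into $\tilde f_i$.

Hence $\tilde X$ is everywhere locally a pushout $\tilde Y\sqcup_{\tilde B}\tilde\Gamma$, where $(\tilde Y,\tilde B)$ is a deformation of $(Y_a,B)$ and $\tilde B\to\tilde\Gamma$ is a trivial deformation of $B\to\Gamma$. These data are intrinsic. Namely, $\tilde\Gamma$ is the schematic closure of the relative singular scheme along $\Gamma\setminus\{P\}$, the sheaf $\ko_{\tilde Y}$ is the endomorphism sheaf of the ideal of $\tilde\Gamma$, and $\tilde B$ is the preimage of $\tilde\Gamma$. So they exist globally.

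The infinitesimal automorphisms of $B\to\Gamma$ form the direct image of $T_{\IP^1}(-p_1-p_2-p_3)\cong\ko(-1)$, which has no cohomology. Thus $\tilde B\to\tilde\Gamma$ is globally trivial, in a unique way. Since $H^1(\ko_{Y_a}(m))=0$ for all $m$, the scheme $\tilde Y$ is a sextic and $\tilde B\in|\ko(2)|$. By Lemma \ref{lem: normal form}, $\tilde X$ comes from a unique tangent vector to $\IA$ at $a$.
\end{proof}

So the map from $\IA$ to the moduli stack is unramified, and $\dim\gD_d=8$. Let $C\to\IA$ be the normal cone of this map. We also regard $W\subset\IA\times V$ as a cone over $\IA$. For a fixed $a$ let $R$ be the complete local ring of $\IA$ at $a$, and let a subscript $R$ denote base change.

\begin{lem}\label{lem: cone}
There is a closed embedding of cones $C_R\subset W_R$. The conormal module $\kn$ of $\Spec R$ in the formal Kuranishi space is annihilated by $\ell$.
\end{lem}
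\begin{proof}
Choose a retraction of the Kuranishi space onto the smooth subspace $\Spec R$. Then the first infinitesimal neighbourhood of this subspace is $\Spec(R\oplus\kn)$. Apply Lemma \ref{lem: sigma} to the universal family modulo the powers of the maximal ideal of $R$, and pass to the limit. We obtain $\sigma\in V\otimes\kn$ with $\sigma\wedge\kappa=0$.

A non-zero homomorphism $\kn\to\IC$ is a tangent vector outside $T_a\IA$. By Proposition \ref{prop: T1} it cannot kill all $\sigma_i$. So the $\sigma_i$ generate $\kn$ by Nakayama's lemma, which gives the embedding. Moreover $\ell\sigma_i=\kappa_i(\sigma_1+\sigma_2+\sigma_3)=0$.
\end{proof}

\subsection{The normal crossing case}
For general $a\in H$ the sextic $Y_a$ is smooth. Along $B$ this holds because all $\kappa_i(a)$ are non-zero. Away from $B$ it follows from Bertini's theorem by varying $a_2$ and adding multiples of $x_1x_2(x_1-x_2)$ to $a_4$. The only base point that can remain is $(0:0:1:1)$, which is always a smooth point.

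\begin{prop}\label{prop: nc}
Let $a\in H$ be such that $Y_a$ is smooth. Then $\Def(X_a)$ is the transversal union of two smooth hypersurfaces in $\IC^9$, one of which is $\IA$. The other contains smooth surfaces with fundamental group $\IZ/d$ arbitrarily close to $X_a$.
\end{prop}
\begin{proof}
The $f_i$ are units, so $X=X_a$ is given by $u_1u_2u_3=0$ at $P$. Thus $X$ has normal crossings and $\kt^1_X$ is a line bundle on $\Gamma$. At $P$ it is generated by the deformation $u_1u_2u_3=\epsilon$. For this deformation $c_i=\epsilon u_i/(f_jf_k)$, so its leading coefficients form a non-zero multiple of $\kappa(a)$. Writing $\nu\colon\IP^1\to\Gamma$ for the normalisation, we get an exact sequence
\[0\to\kt^1_X\to\nu_*\omega_{\IP^1}^{4}(3p_1+3p_2+3p_3)\to\IC^3/\IC\kappa(a)\to0 .\]
The middle sheaf has $H^0=V$ and $H^1=0$. Since $\kappa(a)\in V$, we find $h^1(\kt^1_X)=1$. By the local-to-global spectral sequence $T^2_X\ne0$, so $\dim T^1_X\ge9$ by Lemma \ref{lem: eight}. On the other hand $\dim T^1_X\le9$ by Lemma \ref{lem: sigma} and Proposition \ref{prop: T1}. Hence $\dim T^1_X=9$ and $\dim T^2_X=1$.

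So $\Def(X)$ is defined in $\IC^9$ by one equation and contains the smooth hypersurface $\IA=\{s=0\}$. The equation has the form $sh$ with $h(0)=0$, and $\kn=R/(h|_{s=0})$. By Lemma \ref{lem: cone}, $h|_{s=0}$ is a unit times $\ell$. This proves the first claim.

Restrict the universal family to a disc in $\{h=0\}$ with coordinate $s$. Its Kodaira--Spencer class gives a section of $\kt^1_X$ which does not vanish at $P$. As $\kt^1_X$ has degree $1$, this section has one simple zero $P_0$. Along $\Gamma$ the total space therefore has the local equations
\[u_1u_2u_3=s\ \text{ at }P,\qquad w'w''=sv\ \text{ at }P_0,\qquad w'w''=s\ \text{ elsewhere},\]
where $v$ is a coordinate along $\Gamma$. So the nearby fibres $X_s$ are smooth.

An analytic small resolution at $P_0$ makes the family semistable. The new central fibre $X'$ is obtained by blowing up one sheet of $X$ at $P_0$, and $\pi_1(X')=\pi_1(X)$. The collapsing map $X_s\to X'$ of \cite{Cle77} has as fibres points, circles over $\Gamma\setminus\{P\}$, and a torus over $P$ whose fundamental group is generated by nearby circles. Thus $\pi_1(X_s)\to\pi_1(X')$ is surjective, and its kernel is normally generated by any one of the circles. The exceptional curve meets the double curve transversally in one point, so its preimage is a disc bounded by such a circle. Hence $\pi_1(X_s)=\pi_1(X)=\IZ/d$.
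\end{proof}

\subsection{Proof of Theorem B}
Where $\kappa\neq0$ we can write $\sigma=s\kappa$, and $W$ becomes $\{s\ell=0\}\subset\IA\times\IC$. The locus $\kappa=0$ is empty if $d=1$, and its preimage in $W$ has dimension $7$ if $d=3$. So $W$ is determinantal of the expected codimension $2$ in $\IA\times V$, hence Cohen--Macaulay. It is generically reduced, hence reduced. It has two components of dimension $8$: the space $\IA$, and a cone $W'$ over $H$. The cone $W'$ is smooth where $\kappa\neq0$, and is given by $\ell=\sigma_1\kappa_2-\sigma_2\kappa_1=0$ if $d=3$. In particular it is everywhere locally irreducible.

Fix $a\in\IA$. By Proposition \ref{prop: nc} the fibre of $C$ over the generic point of $H$ is a line, as is that of $W$. So $C_R$ contains all generic points of the reduced scheme $W_R$, and Lemma \ref{lem: cone} gives $C_R=W_R$.

Let $S$ be the complete local ring of $\IA\times V$ at $(a,0)$ and put $\gs=(\sigma_1,\sigma_2,\sigma_3)$. By lifting the generators of $\kn$ we write the complete local ring of $\Def(X_a)$ as $S/I$. We have just shown that the $\gs$-adic initial ideal of $I$ is generated by the entries of the cross product $\sigma\times\kappa$. Lift these entries to $F_1,F_2,F_3\in I$. Then $I\cap\gs^n=\gs^{n-1}(F_1,F_2,F_3)$ for all $n\geq1$. In particular the $F_i$ generate $I$, and the two syzygies of $\sigma\times\kappa$ lift:
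\[\sum\tilde\sigma_iF_i=\sum\tilde\kappa_iF_i=0,\qquad \tilde\sigma_i\equiv\sigma_i \bmod \gs^2,\qquad\tilde\kappa_i\equiv\kappa_i\bmod\gs .\]
As $I$ has height $2$, the $F_i$ have no common factor. So $\tilde\sigma\times\tilde\kappa$ is a multiple of $(F_1,F_2,F_3)$ by an element of $S$, and the initial forms show that this element is a unit.

Write $\sum\tilde\sigma_i=\sum m_i\tilde\sigma_i$ with $m_i\in\gs$, and multiply $\tilde\sigma_i$ and $\tilde\kappa_i$ by $1-m_i$. This achieves $\sum\tilde\sigma_i=0$. If $d=1$, we also divide $\tilde\kappa$ by the unit $\tilde\kappa_3$. The entries of $\tilde\sigma\times\tilde\kappa$ still generate $I$. The non-constant $\kappa_i$ are part of a coordinate system on $\IA$, so some automorphism of $S$, equal to the identity modulo $\gs$, takes $(\sigma,\kappa)$ to $(\tilde\sigma,\tilde\kappa)$. This proves (i) formally, and analytically by Artin approximation.

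If $a\notin H$, then $\Def(X_a)$ is the germ of $\IA$, and $X_a$ is not smoothable. By Proposition \ref{prop: nc} the general $X_a$ with $a\in H$ lies in the closure of an $8$-dimensional component of the Gieseker moduli space with fundamental group $\IZ/d$. As $H$ is irreducible, one such component has all $X_a$ with $a\in H$ in its closure. By (i), $\Def(X_a)$ has only one branch besides $\IA$, so there is no other such component. This proves (ii) and (iii).\qed

\section{The remaining surfaces}

\subsection{A rough classification}
We need only the following information.

\begin{prop}\label{prop: rest}
Let $X\in\gG$ be neither classical nor in $\gD_1\cup\gD_3$. Then $X$ is lci and one of the following holds.
\begin{itemize}
\item[(a)] $X$ is normal.
\item[(b)] $X$ is of type $(E_+)$ and $D$ is irreducible.
\item[(c)] $X$ is of type $(P)$ and $|T(X)|\ge4$.
\end{itemize}
No component of $D$ of canonical degree $1$ has a point of multiplicity at least $3$. All these surfaces together depend on at most $6$ parameters.
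\end{prop}

\begin{proof}
\emph{The normal case.} By \cite[Prop.~2.1]{FPR18}, $X$ has exactly one non-canonical singularity, which is simple elliptic, say of degree $e$. Moreover, either the minimal resolution $\tilde X$ is a bielliptic surface blown up in one point and $e=2$, or $\tilde X$ is ruled over an elliptic curve. The first case depends on at most $4$ parameters.

In the second case $\tilde X$ is a geometrically ruled surface $\Sigma$ blown up $n$ times. Let $E$ be the exceptional elliptic curve and $M=K_{\tilde X}+E$ the pullback of $K_X$. Then $M^2=MK_{\tilde X}=1$ and $-n=K_{\tilde X}^2=1-e$. Let $F$ be a fibre, let $E_1,\dots,E_n$ be the total transforms of the exceptional curves of $\tilde X\to\Sigma$, and put $m=MF$ and $m_i=ME_i$. The effective divisors $E_i$ and $F-E_i$ have negative canonical degree, so they are not contracted in $X$. Thus $1\le m_i\le m-1$.

The class $2M+mK_{\tilde X}$ is orthogonal to $F$, so its square $4+4m-nm^2$ equals $-\sum(2m_i-m)^2$. This gives
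\[m+1=\sum m_i(m-m_i)\ge n(m-1).\]
Hence $n\ge1$, $m\ge2$ and $n\le3$. So $e\le4$, and $X$ is lci by \cite{Sai74}.

After an elementary transformation we may assume that $\Sigma$ has odd invariant. Over a fixed elliptic curve there are countably many such surfaces up to isomorphism. Each has an automorphism group of positive dimension, while $\tilde X$ does not. So $X$ depends on at most $1+2n-1\le6$ parameters.

\smallskip
For the non-normal cases note that, if $\bar X$ is smooth, cycles of length $1,2,3,4$ give the singularities
\[z^2=y^2(y+x^2),\qquad z(z-xy)=0,\qquad xyz=0,\qquad xy=zv=0 ,\]
and all other singularities are double normal crossings or pinch points. So in this situation $X$ is lci provided that no cycle has length greater than $4$.

\smallskip
\emph{Type $(E_+)$.} Not all components of $\bar D$ are rational, so $\bar D$ has at most two nodes. Thus $X$ is lci and $D$ has at most double points. We have $K_XD=\frac12\deg\omega_{\bar D}=1$, so $D$ is irreducible. By Riemann--Roch and Kodaira vanishing, $|\bar D|$ is a pencil. Since $\bar D$ is stable, there are finitely many choices for $\tau$. Counting $E$, the linear equivalence class of $\bar D$ and the member of the pencil, we get at most $3$ parameters.

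\smallskip
\emph{Type $(dP)$.} We have $\delta\le3$, so \eqref{eq: count} forces $\delta=3$, $c=1$ and $r=0$. Then $\bar D^\nu$ consists of two rational curves, which are exchanged by $\tau$. Lemmas \ref{lem: two curves} and \ref{lem: normal form} give $X\in\gD_1\cup\gD_3$, which was excluded.

\smallskip
\emph{Type $(P)$.} Stable plane quartics depend on $6$ parameters. By \eqref{eq: count}, the triple $(\delta,c,r)$ is $(4,1,0)$, $(5,1,2)$ or $(6,2,0)$. A line in $\bar D$ contains three nodes, so $\tau$ maps it to a different line.

If $\delta=4$, then $\bar D$ has two rational components exchanged by $\tau$. So they are conics, and $\tau$ permutes the four nodes cyclically. Glue the constant sheaf on $\IP^2$ along $\tau$ with a factor $\lambda$. This defines a local system on $X$ if $\lambda^4=1$, and it is trivial only for $\lambda=1$. So $|T(X)|\geq4$. The surface is lci, and $D$ is irreducible of degree $2$.

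Otherwise $\bar D=L_1+L_2+G$, where $\tau$ exchanges the lines $L_1,L_2$ and $G$ is a conic. Assume first that $\tau$ descends to an involution of $G$. This means that either $\delta=5$, or the node of $G$ is a cycle by itself. In both cases the five nodes on $L_1+L_2$ form one cycle.

The involution of $G$ extends to a reflection $(x_1:x_2:v)\mapsto(x_1:x_2:-v)$ of the plane, and $G=\{v^2=q(x_1,x_2)\}$. Glueing along $G$ alone gives the sextic
\[Y=\{z^2=y^2(y+q)\},\qquad y=v^2-q,\quad z=vy .\]
The reflection acts freely on the four points $G\cap(L_1+L_2)$. So it preserves every partition of them into two pairs, and hence preserves $L_1+L_2$. Neither line is the axis, so the equation of $L_1+L_2$ is even in $v$ and defines a divisor $B\in|\ko_Y(2)|$. This is a reduced curve of genus $2$ with normalisation $L_1\sqcup L_2$. It has three points with two branches, so these are nodes and there are no other singularities. By Lemmas \ref{lem: two curves} and \ref{lem: normal form}, $X$ has the same triple $(\bar X,\bar D,\tau)$ as some $X_a$. This was excluded.

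There remains the case $\bar D=L_1+\dots+L_4$, where $\tau$ consists of maps $L_1\to L_2$ and $L_3\to L_4$, and no cycle has length one. Put $P_{ij}=L_i\cap L_j$. The first map matches $\{P_{13},P_{14}\}$ with $\{P_{23},P_{24}\}$, one pair in one step and the other in two steps through $P_{12}$. Likewise the second map matches $\{P_{13},P_{23}\}$ with $\{P_{14},P_{24}\}$. As there are two cycles, the two matchings coincide, so they pair $P_{13}$ with $P_{24}$ and $P_{14}$ with $P_{23}$.

Let $\alpha,\beta\in\{1,2\}$ be the numbers of steps from $P_{13}$ to $P_{24}$ under the two maps. The cycles have lengths $\alpha+\beta\le4$ and $6-\alpha-\beta\le4$, and each component of $D$ has at most double points. Glueing the constant sheaf with factors $\lambda,\mu$ along the two maps gives a local system if
\[\lambda^\alpha\mu^{-\beta}=\lambda^{3-\alpha}\mu^{3-\beta}=1 .\]
There are $3\alpha+3\beta-2\alpha\beta\in\{4,5\}$ solutions, so $|T(X)|\ge4$.
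\end{proof}

\begin{cor}\label{cor: closed}
The sets $\gD_1$ and $\gD_3$ are closed, and they are irreducible components of $\gG$.
\end{cor}
\begin{proof}
Let $X$ be the limit of a one-parameter family in $\gD_d$. The curves $\Gamma$ specialise to a one-dimensional cycle of canonical degree $1$, that is, to a reduced and irreducible curve. It lies in the singular locus of $X$, so it is a component of $D$. By semicontinuity of the multiplicity it has a point of multiplicity at least $3$. So $X\in\gD_{d'}$ for some $d'$, by Proposition \ref{prop: rest}.

By Theorem B, all branches of $\Def(X)$ have dimension $8$, and the only one without classical surfaces is the family $\IA$ belonging to $d'$. Since $\dim\gD_d=8$ and $\gD_1\cap\gD_3=\emptyset$, we get $d=d'$, and both claims follow.
\end{proof}

\subsection{Torsion in a smoothing}
In general the torsion group can become smaller in a degeneration. Here it does not.

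\begin{prop}\label{prop: torsion}
Let $\kx$ be a family of Gorenstein stable Godeaux surfaces over a smooth curve, with special fibre $X$ and all other fibres $X_t$ classical. Then $T(X)\cong T(X_t)$.
\end{prop}
\begin{proof}
As $X$ is reduced, the specialisation map of fundamental groups is surjective, so $T(X)\subset T(X_t)$. If $|T(X)|\ge3$, equality follows from Theorem \ref{thm: classical}. If $X\in\gD_1$, it follows from Theorem B(iii). By Proposition \ref{prop: rest} we may therefore assume that $X$ is lci, and either normal or as in case (b).

Take a line bundle of order $n$ on the geometric generic fibre. After a finite base change, and after shrinking the base, it extends to a reflexive sheaf $\kl$ on $\kx$. The $n$-th reflexive power of $\kl$ is trivial, because the fibres are integral. We claim that $\kl$ is invertible outside finitely many points. It is invertible at the smooth points of $X$, so only the generic point of $D$ in case (b) needs attention.

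By inversion of adjunction $\kx$ has canonical singularities. So the $\mathbb Q$-Cartier sheaf $\kl$ is Cohen--Macaulay \cite[Cor.~5.25]{KM98}, and $L=\kl|_X$ is a Cohen--Macaulay sheaf of rank one. By flatness,
\begin{equation}\label{eq: hilb}
\chi(L(mK_X))=1+\tfrac12m(m-1)>0\qquad\text{for all }m\in\IZ .
\end{equation}
A torsion-free module of rank one over a node is either free or isomorphic to the normalisation. Suppose that $L$ is not free at the generic point of $D$. Then it is a $\pi_*\ko_{\bar X}$-module in codimension one, hence everywhere. So $L=\pi_*\bar L$ for a line bundle $\bar L$ on the smooth surface $\bar X$. Now $\pi^*K_X$ has degree $1$ on the fibres of the ruling. For a suitable $m$ the bundle $\bar L(m\pi^*K_X)$ has degree $-1$ on them, and so has no cohomology. This contradicts \eqref{eq: hilb} and proves the claim.

Thus $\kl$ defines an \'etale $\mu_n$-cover of the complement of a finite set in the lci threefold $\kx$. By purity for complete intersections of dimension at least three \cite[Exp.~X, Thm.~3.4]{SGA2}, it extends to an \'etale cover of $\kx$. So the given line bundle comes from $T(X)$.
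\end{proof}

\section{Proof of Theorem A}

By Corollary \ref{cor: closed}, $\gD_1$ and $\gD_3$ are irreducible components of $\gG$. They have dimension $8$, are dominated by $\IA$, and contain no classical surface.

Suppose that $Z$ is a further irreducible component without classical surfaces. By Proposition \ref{prop: rest}, its general member is lci and $\dim Z\le6$. But Lemma \ref{lem: eight}, applied at a general point of $Z$, gives $\dim Z\geq8$. So every component other than $\gD_1$ and $\gD_3$ is the closure of a component of the Gieseker moduli space.

By Propositions \ref{prop: Xa} and \ref{prop: torsion}, the order of $T(X)$ is constant on each irreducible component and is at most $5$. Hence the $\gG_d$ are open and closed and cover $\gG$. Moreover $\gG_d$ is the closure of $\gM_d$, together with $\gD_d$ if $d=1,3$. The statements on the number of components now follow from Theorem \ref{thm: classical}.\qed

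\section{Examples and comparison with earlier statements}\label{sect: remarks}

\begin{cor}
A Gorenstein stable Godeaux surface with normalisation $\IP^2$ is smoothable if and only if $|T(X)|\ge4$.
\end{cor}
\begin{proof}
If $|T(X)|\geq4$, Theorem A applies. Otherwise the proof of Proposition \ref{prop: rest} shows that $X=X_a$, where $Y_a$ is singular at exactly two of the nodes of $B$. So exactly one $\kappa_i(a)$ is non-zero, and $\ell(a)\neq0$.
\end{proof}

In the notation of \cite{FPR18}, the surfaces of types $(P_2)$ and $(P_3)$ are therefore not smoothable. This includes the simply connected surface whose canonical ring is computed in \cite[Sect.~6]{FR}.

The following remarks refer to the arXiv versions of the papers concerned. None of the statements discussed in them was used above.

\begin{rem}
The failure of \cite[Thm.~A]{FR} for $d=3$ can be seen without deformation theory. On a general del Pezzo surface of degree $1$, a $(-1)$-curve and its image under the Bertini involution meet in three points. Glueing the two curves with a cyclic shift gives a non-normal surface with torsion $\IZ/3$. These surfaces have $8$ moduli, so they cannot all lie in the boundary of the $8$-dimensional space $\gM_3$.

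The step that fails is the proposition in \cite[Sect.~4.3]{FR} according to which the triple cover $\tilde C$ of a paracanonical curve is canonically embedded. The paracanonical curves of $X_a$ are the images of the two members of $|\ko_{Y_a}(1)|$ over the fixed points of $\theta$. The triple cover of $X_a$ consists of three copies of $Y_a$, so $\tilde C$ is a cycle of three curves of genus $1$. Its canonical sheaf has degree $2$ on each of them and is not very ample.
\end{rem}

\begin{rem}
It is stated in \cite{Rol16} that $H^0(\kt^1_{X_a})=0$ whenever $d=1$ and $Y_a$ is smooth. The sequence in the proof of Proposition \ref{prop: nc} shows that this holds exactly for $a\notin H$. The argument in \cite{Rol16} blows up the triple point in the total space and treats the new central fibre as reduced, whereas the exceptional plane has multiplicity $3$. The conclusion that the general surface is not smoothable is unaffected.
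\end{rem}

\begin{rem}
Table 1 of \cite{FPR18} lists the surfaces of type $(E_+)$ with reducible $\bar D$ as simply connected. As they arise as limits of surfaces with torsion, this would conflict with Theorem A. For these surfaces $\bar D$ consists of two elliptic curves, of degree $1$ and $2$ over $E$, and the glueing defines an endomorphism $\psi$ of $E$ of degree $2$. The Mayer--Vietoris sequence identifies $H_1(X,\IZ)$ with the cokernel of $1-\psi$ on $H_1(E,\IZ)$. This group has order $\deg(1-\psi)\in\{1,\dots,5\}$ and is in general not trivial.
\end{rem}

\end{document}
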